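\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3.2cm,bottom=3cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{reml}[lem]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}
\def\U{\mathcal{U}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\p{\mathfrak{p}}
\def\fP{\mathfrak{P}}
\def\N{\mathrm{N}}
\def\ran{r_{\mathrm{an}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}

\title{Ranks at algebraic points and a question of Zarhin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

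\begin{abstract}
Zarhin asked whether two abelian varieties over a number field that have the same Mordell--Weil rank over every finite extension must be isogenous. We prove that they must, in every dimension, assuming the generalized Riemann hypothesis, the Birch--Swinnerton-Dyer upper bound for the rank, and Tate's conjecture on poles. It is enough that the two ranks differ by a bounded amount. Under the same conjectures, every non-isotrivial elliptic surface over a number field has infinitely many fibers, over algebraic points of the base, whose rank exceeds the generic rank by at most $90$. Both results come from an unconditional theorem: every variety has families of algebraic points whose reductions are equidistributed modulo primes as large as a power of the discriminant, with an exponent that depends only on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{1}

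Mazur and Rubin \cite{MR} discovered that non-isogenous elliptic curves can have isomorphic $n$-Selmer groups over every number field, and Naccarato \cite{nac} has found infinitely many such pairs, for $n=2$, among the curves attached to critical values of quartics. So one descent, even carried out over all fields, does not determine an isogeny class. This paper is about the corresponding problem for the Mordell--Weil rank itself. Throughout, $K$ is a number field, and homomorphisms and isogenies are defined over $K$.

\begin{defi}
Two abelian varieties $A,B$ over $K$ are \textbf{rank companions} if $\rk A(L)=\rk B(L)$ for every finite extension $L/K$. They are \textbf{rank near-companions} if $\rk A(L)-\rk B(L)$ is bounded independently of $L$.
\end{defi}

A question attributed to Zarhin (cf.\ \cite{ZP,chiu}) asks whether rank companions are isogenous. Chiu \cite{chiu} proved an analogue for elliptic curves in which the rank is replaced by the $\ell$-Selmer ranks for almost all primes $\ell$. To our knowledge, the question has not been answered in arbitrary dimension under any of the standard conjectures. We give such an answer in Theorem \ref{main}.

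The difficulty is to find one field over which $A$ gains points while $B$ gains few. Mazur and Rubin \cite{MR2} construct extensions in which a rank does not grow by prescribing their ramification. Extensions in which it grows come from algebraic points on subvarieties of $A$, as in \cite{LOT}, and there one has little control of Selmer groups. One therefore has to show that the rank in a given geometric family does not always jump. The same obstacle appears in \cite[\S6.2]{nac}. It has been overcome by descent and additive combinatorics for special families with rational torsion or isogenies \cite{KP,ABHS,zyw}.

For more general families over $\mathbb{P}^1_\Q$, the explicit formula bounds the average rank of the rational fibers under the Riemann hypothesis and the Birch--Swinnerton-Dyer conjecture: see Fouvry--Pomyka\l a \cite{FP}, Michel \cite{michel}, Silverman \cite{silv} and Wazir \cite{wazir}. These bounds grow with the complexity of the family. Cho \cite{cho} obtained a conditional bound, uniform in the degree, for a fixed elliptic curve over cyclic fields of prime degree, but there is no known way to make such fields carry points of an arbitrary $A$. We average instead over algebraic points of large degree. The logarithm of the conductor and the logarithm of the range of equidistribution then both grow linearly with the degree, and the geometry of the family disappears from their ratio. The resulting bound is uniform in the base. It applies in particular to a surface in $A^m$ with $m$ as large as we like.

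\subsection{Structure of the paper and main results}

In \S\ref{2} we state the three conjectures that we use, denoted (GRH), (BSD) and (T). Theorems \ref{ell}, \ref{main} and \ref{indep} are conditional on them, and we do not know how to remove these hypotheses.

\S\ref{3} and \S\ref{4} are unconditional. For a closed point $z$ of a scheme of finite type over $\Z$, write $q_z$ for the size of its residue field $\F_z$, and put
$$\kappa_d=\tfrac13(11d+1)\,11^d\,d!.$$
We prove the following (cf.\ Lemma \ref{size} and Theorem \ref{equi}).

\begin{teo}\label{t1}
Let $U/K$ be a smooth geometrically connected variety of dimension $d\ge1$. There are a model $\U/\O_K$ of a dense open subset of $U$ and an integer $D$ with the following property. For every large $Y$ there is a random closed point $P$ of $\U_K$, always satisfying $[K(P):\Q]=D$ and $|\disc K(P)|\ll Y^{\kappa_d}$, whose closure $\overline P$ in $\U$ satisfies
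$$\E\sum_{z\in\overline P}\phi(z)=\sum_{z\in\U}q_z^{-d}\phi(z)+O(1).$$
The sums run over closed points, and the estimate is uniform in $Y$ and in all functions $\phi$ with $|\phi(z)|\le q_z^{-1/2}\log q_z$ that vanish for $q_z>Y$.
\end{teo}

The roots of random polynomials modulo large primes, which correspond to $U=\mathbb{A}^1$, were studied by Konyagin \cite{kony} and Breuillard--Varj\'u \cite{BV}. As in their work, reductions of points of small height need separate treatment. The idea of passing to closed points of large degree when rational points are out of reach goes back to Salberger \cite{salb}.

In \S\ref{5} we deduce a bound for the rank jump in any abelian scheme over $U$ (Theorem \ref{jump}). The applications are collected in \S\ref{6}. The first is a bound independent of the surface, of the base curve and of the number field.

\begin{teo}\label{ell}
Let $\mathcal E\to C$ be a non-isotrivial elliptic surface over $K$, with generic fiber of rank $r$ over $K(C)$. Assume Tate's conjecture on poles for $\mathcal E$, and \textup{(GRH)} and \textup{(BSD)} for its smooth fibers over closed points. Then infinitely many closed points $P\in C$ satisfy
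$$r\le\rk\mathcal E_P(K(P))\le r+90.$$
\end{teo}

The second is our main result.

\begin{teo}\label{main}
Let $A,B$ be abelian varieties over $K$. Assume \textup{(GRH)} and \textup{(BSD)} for $A$ and $B$ over all finite extensions of $K$, and \textup{(T)} for the pair $(A,B)$. If $A$ and $B$ are rank near-companions, then they are isogenous over $K$.
\end{teo}

In fact the ranks of distinct simple abelian varieties can be prescribed independently, up to a bounded error.

\begin{teo}\label{indep}
Let $C_1,\dots,C_s$ be pairwise non-isogenous simple abelian varieties over $K$, and put $e_i=\rk\mathrm{End}(C_i)$. Assume \textup{(GRH)} and \textup{(BSD)} for each $C_i$ over all finite extensions of $K$, and \textup{(T)} for all pairs $(C_i,C_j)$. There is a constant $c$ such that, for any integers $m_1,\dots,m_s\ge0$, some finite extension $L/K$ satisfies
$$m_ie_i\le\rk C_i(L)\le m_ie_i+c\qquad(1\le i\le s).$$
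\end{teo}

\section{Ranks and Frobenius traces}\label{2}

\subsection{Basics on $L$-functions}

Let $B$ be an abelian variety of dimension $g$ over a number field $L$, with conductor $\mathfrak f$. Put
$$\mathcal Q(B)=\N\mathfrak f\cdot|\disc L|^{2g},\qquad \Lambda(B,s)=\mathcal Q(B)^{s/2}\big((2\pi)^{-s}\Gamma(s)\big)^{g[L:\Q]}L(B,s).$$
Our first two hypotheses on $B/L$ are the following.
\begin{itemize}
\item[(GRH)] $\Lambda(B,s)$ is entire of order one, satisfies $\Lambda(B,2-s)=\pm\Lambda(B,s)$, and has all its zeros on $\mathrm{Re}\,s=1$.
\item[(BSD)] $\rk B(L)\le\ran(B/L):=\mathrm{ord}_{s=1}L(B,s)$.
\end{itemize}
For abelian varieties $A,B$ over $K$, set $\rho(A,B)=\rk\Hom(A,B)=\rho(B,A)$. Let $L(A\otimes B,s)$ be the Euler product of $H^1(A)\otimes H^1(B)$ over the primes of good reduction, which converges for $\mathrm{Re}\,s>2$. The third hypothesis is:
\begin{itemize}
\item[(T)] $L(A\otimes B,s)$ continues meromorphically to a neighborhood of $s=2$, and its order there is $-\rho(A,B)$.
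\end{itemize}
Tate's conjecture on poles \cite{tate} for a smooth projective variety $X/K$ says that the $L$-function of $H^2(X)$ is meromorphic, with a pole at $s=2$ whose order is the rank of the N\'eron--Severi group of $X$ over $K$. By the K\"unneth formula, (T) follows from this conjecture for $A$, $B$ and $A\times B$.

For $Y\ge2$ put $w_Y(t)=\max(0,1-\log t/\log Y)$. For a prime $\fP$ of $L$, let $b(\fP,j)$ be the sum of the $j$-th powers of the inverse roots of the Euler factor of $B$ at $\fP$, so that $|b(\fP,j)|\le2g\,\N\fP^{j/2}$. Under (GRH), write the zeros of $\Lambda(B,s)$ as $1+i\gamma$. The explicit formula \cite{mestre} for the Fej\'er kernel reads
\begin{align}\label{ef}
\sum_\gamma\frac{4\sin^2(\frac12\gamma\log Y)}{\gamma^2\log Y}=\log\mathcal Q(B)-2\sum_{\fP}\sum_{j\ge1}b(\fP,j)\frac{\log\N\fP}{\N\fP^j}w_Y(\N\fP^j)+O(g[L:\Q]).
\end{align}
All terms on the left are nonnegative, and those with $\gamma=0$ contribute $\ran(B/L)\log Y$.

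From now on $\p$ denotes a prime of $K$, and in sums over $\p$ we write $q=\N\p$. Mertens' estimate $\sum_{q\le T}q^{-1}\log q=\log T+O(1)$ gives
\begin{align}\label{mertens}
\sum_\p\frac{\log q}{q}\,w_Y(q^2)=\frac14\log Y+O(1).
\end{align}

\begin{lem}\label{taub}
Let $(c_\p)$ be bounded real numbers such that $\sigma\sum_\p c_\p q^{-1-\sigma}\log q\to c$ as $\sigma\to0^+$. Then
$$\lim_{Y\to\infty}\frac{2}{\log Y}\sum_\p c_\p\frac{\log q}{q}\,w_Y(q)=c.$$
\end{lem}
\begin{proof}
By Mertens' estimate we may add a constant to all $c_\p$ and assume them positive. Karamata's Tauberian theorem then gives $\Sigma(u):=\sum_{q\le e^u}c_\p q^{-1}\log q=(c+o(1))u$. The sum in the statement equals $(\log Y)^{-1}\int_0^{\log Y}\Sigma(u)\,du$.
\end{proof}

\subsection{Nagao sums}

Let $U/K$ be smooth and geometrically connected of dimension $d\ge1$, and let $\cB\to U$ be an abelian scheme of relative dimension $g$. Spread it out over a model $\U$ of a dense open subset of $U$. For a closed point $z\in\U$, let $b(z,j)$ be the trace of the $j$-th power of Frobenius on the fiber $\cB_z/\F_z$. Following Nagao \cite{nagao}, we average these traces over the base.

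\begin{defi}
The \textbf{Nagao sum} of $\cB$ is
$$\cN(Y)=-\frac2{\log Y}\sum_\p\overline a_\p\,\frac{\log q}q\,w_Y(q),\qquad\text{where}\quad\overline a_\p=q^{-d}\sum_{z\in\U_\p(\F_\p)}b(z,1).$$
\end{defi}

Changing the open subset or the model changes $\overline a_\p$ by $O(q^{-1/2})$, and hence $\cN(Y)$ by $o(1)$. So $\liminf_{Y\to\infty}\cN(Y)$ depends only on the generic fiber of $\cB$.

\section{Algebraic points of large degree}\label{3}

\subsection{Coordinates}

Keep $U$ and $\cB$ as above, and let $\cA\to U$ be a second abelian scheme. For Theorem \ref{t1} one may take $\cA=\cB=0$.

Choose a transcendence basis $x=(x_1,\dots,x_d)$ of $K(U)/K$ and a primitive element $y$ of $K(U)/K(x)$ that is integral over $\O_K[x]$. Let
$$R=\O_K[x,y]\subset K(U).$$
The minimal polynomial of $y$ has coefficients in $\O_K[x]$ and is absolutely irreducible as a polynomial in $d+1$ variables. Hence $R/\p R$ is geometrically integral for all but finitely many $\p$. Fix a nonzero $h\in R$ such that $\U=\Spec R[1/h]$ is a model of an open subset of $U$ and $\cB$ extends to an abelian scheme over $\U$.

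The products of an integral basis of $\O_K$ with the powers $y^j$, $0\le j<[K(U):K(x)]$, form a basis $b_1=1,b_2,\dots,b_\nu$ of $R$ over $\Z[x]$. In particular $\U$ has at most $\nu q^d$ closed points with $q_z=q$. We call the elements $b_jx^\alpha$ \emph{monomials}, of degree $|\alpha|$; they form a $\Z$-basis of $R$. Let $R_m$ be the span of the monomials of degree at most $m$, and let $\|a\|$ be the largest absolute value of a coordinate of $a\in R$. Choose $\delta\ge1$ such that $b_ib_j\in R_\delta$ for all $i,j$. Then
\begin{align}\label{mult}
R_mR_{m'}\subset R_{m+m'+\delta},\qquad\|aa'\|\ll_{m,m'}\|a\|\,\|a'\|\quad(a\in R_m,\ a'\in R_{m'}).
\end{align}
Fix an integer $n\ge6\delta$ with $h\in R_{n-6\delta}$, and put
\begin{align}\label{JD}
J=\rk_\Z R_n=\nu\binom{n+d}d,\qquad D=\nu(11n)^d\le11^d\,d!\,J.
\end{align}

\subsection{A family of orders}

For $u=(u_1,\dots,u_d)\in R_{5n}^d$, set
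$$f_i=x_i^{11n}+u_i,\qquad\O_u=R/(f_1,\dots,f_d).$$

\begin{lem}\label{basis}
The monomials $b_jx^\alpha$ with all $\alpha_i<11n$ form a $\Z$-basis of $\O_u$. In particular $\O_u$ is free of rank $D$, and $R_n\to\O_u$ is injective.
\end{lem}
\begin{proof}
By \eqref{mult}, multiplication by $f_i$ maps $R_m$ to $R_{m+11n}$ and agrees with multiplication by $x_i^{11n}$ modulo $R_{m+11n-1}$. Thus $b_jx^\alpha f^\beta$ equals $b_jx^{\alpha+11n\beta}$ plus monomials of smaller degree. The elements $b_jx^\alpha f^\beta$ with all $\alpha_i<11n$ therefore form a $\Z$-basis of $R$. Those with $\beta\ne0$ span the ideal $(f_1,\dots,f_d)$.
\end{proof}

If $\O_u\otimes\Q$ is a field, it is the residue field of a closed point $P_u$ of $\Spec(R\otimes\Q)$. Lemma \ref{basis} shows that $h(P_u)\neq0$, so $P_u\in U$. The closure of $P_u$ in $\U$ is $\Spec\O_u[1/h]$. Its closed points are the $z\in\U$ with $f_1(z)=\dots=f_d(z)=0$, and at most $D$ of them have any given characteristic.

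\begin{lem}\label{thin}
There are $u^0\in R_{5n}^d$ and an integer $M\ge1$ such that, for every $u\in u^0+MR_{5n}^d$, the ring $\O_u\otimes\Q$ is a field and the specialization map $\cA(K(U))\to\cA_{P_u}(K(P_u))$ is injective.
\end{lem}
\begin{proof}
The free $\O_K$-module $R_{5n}^d$ is the set of integral points of an affine space $V$ over $K$. Let $Z\subset\Spec(R\otimes\Q)\times_KV$ be defined by $f_1=\dots=f_d=0$. Solving for the constant terms of the $u_i$ identifies $Z$ with the product of $\Spec(R\otimes\Q)$ and an affine space. So $Z$ is geometrically integral and $K(U)\subset K(Z)$. The proof of Lemma \ref{basis}, with indeterminate coefficients, shows that $Z\to V$ is finite and flat.

By Hilbert's irreducibility theorem \cite[\S9.2]{serMW}, the fiber of $Z$ above $u\in V(K)$ is the spectrum of a field for $u$ outside a thin set. N\'eron's specialization theorem \cite[\S11.1]{serMW} says that, for an abelian variety over $K(V)$, specialization is injective outside a thin set. We apply it to the Weil restriction of $\cA_{K(Z)}$ from $K(Z)$ to $K(V)$. Both conclusions of the lemma then hold outside one thin set $\Omega$.

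The set $\Omega$ lies in a finite union of proper subvarieties and of images of rational points under geometrically irreducible covers of degree at least $2$. The integral points in each piece miss a residue class modulo infinitely many primes \cite[Theorem 3.6.2]{serTop}. We choose distinct primes for the pieces and apply the Chinese remainder theorem.
\end{proof}

Fix $u^0$ and $M$. Let $Y$ be large and define $H$ by
$$Y=H^{3J}.$$
Until the end of \S\ref{5}, implied constants may depend on all the choices made so far, but not on $Y$ or $u$. We choose $u$ at random by setting
\begin{align}\label{random}
u_i=u_i^0+M\sum_ec_{i,e}\,e,
\end{align}
where $e$ runs over the monomials in $R_{5n}$. The $c_{i,e}$ are independent, and each is a sum of $6J$ independent variables uniformly distributed on $\{1,\dots,\lceil H^5\rceil\}$. In particular $\|u_i\|\ll H^5$. Write $P=P_u$ and $L=K(P)$.

\begin{lem}\label{size}
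For every value of $u$, the positive integer $\Delta_u=|\disc\O_u\cdot\N_{L/\Q}h(P)|$ satisfies $\Delta_u\ll Y^{\kappa_d}$. Moreover $\log|\N_{L/\Q}a(P)|\ll\log H$ for every nonzero $a\in R_n$ with $\|a\|\le H$.
\end{lem}
\begin{proof}
Let $\sigma:L\to\C$ be an embedding, and put $T=\max(1,|\sigma x_1|,\dots,|\sigma x_d|)$ and $\beta=\max_j|\sigma b_j|$. From $b_j^2\in R_\delta$ we get $\beta^2\ll T^\delta\beta$, so $\beta\ll T^\delta$. The equations $x_i^{11n}=-u_i$ give $T^{11n}\ll H^5T^{5n+\delta}\le H^5T^{6n}$. Hence $T\ll H^{1/n}$, and
$$|\sigma(b_jx^\alpha)|\ll H^{(|\alpha|+\delta)/n}.$$
This proves the second assertion, and it gives $|\N_{L/\Q}h(P)|\ll H^{D(n-5\delta)/n}$.

The basis of Lemma \ref{basis} has average degree less than $11nd/2$. Expanding the determinant that defines the discriminant, we find $|\disc\O_u|\ll H^{D(11nd+2\delta)/n}$. Therefore $\Delta_u\ll H^{(11d+1)D}$, which is at most $Y^{\kappa_d}$ by \eqref{JD}.
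\end{proof}

\section{Reduction modulo large primes}\label{4}

\subsection{Growth in residue fields}

The next lemma adapts to $R$ the quotient-set argument of Bourgain--Katz--Tao \cite{BKT} and Glibichuk--Konyagin \cite{GK}.

\begin{lem}\label{growth}
Let $\pi:R\to\F$ be a surjective homomorphism onto a field with $q$ elements. Let $\mathcal X\subset R_m$ consist of elements with $\|a\|\le W$, and suppose that $X=\pi(\mathcal X)$ has at least two elements. Then there is a set $\mathcal X'\subset R_{2m+2\delta}$ of elements with $\|a\|\ll_mW^2$ such that
$$|\pi(\mathcal X')|\ge\tfrac12\min(q,|X|^2).$$
\end{lem}
\begin{proof}
It suffices to find $v\in R_{m+\delta}$ and $v'\in R_m$, with $\|v\|,\|v'\|\ll_mW$ and $\pi(v')\ne0$, such that $\xi=\pi(v)/\pi(v')$ satisfies $|X+\xi X|\ge\frac12\min(q,|X|^2)$. Indeed, by \eqref{mult} we can then take $\mathcal X'=v'\mathcal X+v\mathcal X$. Let
$$Q=\Big\{\frac{t_1-t_2}{t_3-t_4}:t_i\in X,\ t_3\ne t_4\Big\}.$$
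Every element of $Q$ is a quotient of the permitted form.

Suppose that $Q=\F$. Let $N(\xi)$ count the solutions of $t_1+\xi t_4=t_2+\xi t_3$ in $X$. Then $\sum_\xi N(\xi)\le q|X|^2+|X|^4$, so some $\xi$ has $N(\xi)\le|X|^2+|X|^4/q$. By Cauchy--Schwarz, $|X+\xi X|\ge|X|^4/N(\xi)\ge\frac12\min(q,|X|^2)$.

Suppose that $Q\ne\F$. Consider the permutations $t\mapsto t+1$ and $t\mapsto\pi(e)t$ of $\F$, where $e$ runs over those of the generators $x_i,b_j$ for which $\pi(e)\ne0$. The group they generate contains the translation by every product of such $\pi(e)$. These products span $\F$ additively, so the group is transitive. Hence one of these permutations sends some element of $Q$ to an element $\xi\notin Q$. This $\xi$ has the permitted form by \eqref{mult}. Since $\xi\notin Q$, we have $|X+\xi X|=|X|^2$.
\end{proof}

\subsection{Equidistribution}

Let $\Sigma$ be the set of closed points $z\in\U$ such that $q_z\le Y$ and $q_z\in\{p,p^2\}$ for a prime $p\nmid M$. For each of them the evaluation map $R\to\F_z$ is surjective, since its image is a finite domain and so contains $h(z)^{-1}$.

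\begin{defi}
A point $z\in\Sigma$ is \textbf{special} if $q_z>H$ and $a(z)=0$ for some nonzero $a\in R_n$ with $\|a\|\le q_z^{1/(3J)}$.
\end{defi}

Since $q_z\le Y$, the elements $a$ in this definition satisfy $\|a\|\le H$.

\begin{prop}\label{ordinary}
If $z\in\Sigma$ is not special, then $z\in\overline P$ with probability $q_z^{-d}(1+O(Y^{-1}))$.
\end{prop}
\begin{proof}
Write $q=q_z$ and let $p$ be the characteristic of $\F_z$. Let $\psi$ be a nontrivial additive character of $\F_z$, and put $\chi(a)=\psi(Ma(z))$ for $a\in R$. We claim that some monomial $e\in R_{5n}$ satisfies
\begin{align}\label{far}
|\chi(e)-1|\gg H^{-4}.
\end{align}

Suppose first that $q\le H$. As $q\in\{p,p^2\}$, the field $\F_z$ is spanned over $\F_p$ by $1$ and the value of one of the generators $x_i,b_j$. So $\chi(e)\ne1$ for some monomial $e\in R_1$, and then $|\chi(e)-1|\ge1/p\ge1/H$.

Suppose now that $q>H$. Let $\mathcal X\subset R_n$ consist of the elements whose coordinates lie in $[0,q^{1/(3J)}]$. It has at least $q^{1/3}$ elements, and it injects into $\F_z$ because $z$ is not special. Apply Lemma \ref{growth} twice. We obtain elements $a\in R_{4n+6\delta}\subset R_{5n}$, with $\|a\|\ll H^4$, that take at least
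$$\tfrac12\min\big(q,\tfrac14q^{4/3}\big)=\tfrac12q$$
values at $z$; here we use that $H$ is large. Since $p>\sqrt H$ is also large, fewer than half of the $p$-th roots of unity $\zeta$ satisfy $|\zeta-1|<1$. So one of these elements $a=\sum_ea_ee$ has
$$1\le|\chi(a)-1|\le\sum_e|a_e|\,|\chi(e)-1|\ll H^4\max_e|\chi(e)-1|.$$
This proves \eqref{far}.

Averaging over the single variable $c_{i,e}$ in \eqref{random} and summing a geometric series, we get
$$|\E\,\psi(f_i(z))|\le\Big(\frac{2}{H^5|\chi(e)-1|}\Big)^{6J}\ll H^{-6J}=Y^{-2}.$$
By Fourier inversion, $f_i(z)=0$ with probability $q^{-1}+O(Y^{-2})=q^{-1}(1+O(Y^{-1}))$. The proposition follows because $f_1,\dots,f_d$ are independent.
\end{proof}

We do not estimate the probability of meeting an individual special point. It is enough that no $\overline P$ meets many of them.

\begin{prop}\label{special}
For every value of $u$ we have
$$\textup{(i)}\ \sum_{\substack{z\ \mathrm{special}\\ z\in\overline P}}\frac{\log q_z}{\sqrt{q_z}}\ll1,\qquad\qquad\textup{(ii)}\ \sum_{z\ \mathrm{special}}q_z^{-d}\,\frac{\log q_z}{\sqrt{q_z}}\ll1.$$
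\end{prop}
\begin{proof}
(i) Let $T\ge H$. Each special point with $T<q_z\le2T$ is a zero of one of the $O(T^{1/3})$ nonzero elements $a\in R_n$ with $\|a\|\le\min(H,(2T)^{1/(3J)})$. Such an $a$ is nonzero in the domain $\O_u$, by Lemma \ref{basis}. Its zeros on $\overline P$ are distinct maximal ideals of $\O_u$ containing $a$, so Lemma \ref{size} gives
$$\sum_{z\in\overline P,\ a(z)=0}\log q_z\le\log|\O_u/a\O_u|=\log|\N_{L/\Q}a(P)|\ll\log H.$$
The range $T<q_z\le2T$ therefore contributes $O(T^{-1/6}\log H)$. Summing over $T=H,2H,4H,\dots$ gives $O(H^{-1/6}\log H)$.

(ii) Fix $q>H$ with $q\in\{p,p^2\}$, and a nonzero $a\in R_n$ with $\|a\|\le q^{1/(3J)}$. Expand $a$ over $\O_K$ in the basis $y^jx^\alpha$. Since $J\ge[K:\Q]$, a nonzero coefficient has norm $O(q^{1/3})=O(p^{2/3})$, which is less than $p$ in absolute value for large $H$. Thus $a\notin\p R$ for all $\p\mid p$.

As $p$ is large, $R/pR$ is the product of the domains $R/\p R$, so $a$ is not a zero divisor in it. The norm of $a$ from $R/pR$ to $\F_p[x]$ is then a nonzero polynomial of bounded degree. Hence $a$ vanishes at $O(q^{d-1})$ points with $q_z=q$. There are $O(q^{1/3})$ choices of $a$, so the sum is $\ll\sum_{q>H}q^{-7/6}\log q\ll1$.
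\end{proof}

\begin{thm}\label{equi}
Let $\phi$ be a function on the closed points of $\U$ that vanishes for $q_z>Y$ and satisfies $|\phi(z)|\le q_z^{-1/2}\log q_z$. Then
$$\E\sum_{z\in\overline P}\phi(z)=\sum_{z\in\U}q_z^{-d}\phi(z)+O(1).$$
\end{thm}
\begin{proof}
Recall that $\overline P$ has at most $D$ points in each characteristic and that $\U$ has $O(q^d)$ points with $q_z=q$. The series $\sum q^{-1/2}\log q$ converges when taken over the prime powers $q=p^j$ with $j\ge3$ or $p\mid M$. So the points outside $\Sigma$ contribute $O(1)$ to both sides. The same holds for the special points, by Proposition \ref{special}. For the remaining points, Proposition \ref{ordinary} shows that the two sides differ by $O(Y^{-1}\sum_{q\le Y}q^{-1/2}\log q)=O(1)$.
\end{proof}

Since $\disc L$ divides $\Delta_u$, Lemma \ref{size} and Theorem \ref{equi} prove Theorem \ref{t1}.

\section{Ranks of the fibers}\label{5}

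\begin{thm}\label{jump}
Let $U/K$ be smooth and geometrically connected of dimension $d\ge1$. Let $\cA,\cB$ be abelian schemes over $U$, with $\cB$ of relative dimension $g$. Assume \textup{(GRH)} for $\cB_P/K(P)$ at every closed point $P\in U$. Let $r$ be a real number with $\liminf_{Y\to\infty}\cN(Y)\le r$, where $\cN$ is the Nagao sum of $\cB$. Then there is a Zariski dense set of closed points $P\in U$ such that $\cA(K(U))\to\cA_P(K(P))$ is injective and
$$\ran(\cB_P/K(P))\le r+(2\kappa_d+2)g.$$
\end{thm}
\begin{proof}
The hypotheses pass to every dense open subset of $U$, so it suffices to find one such point. We use the random point $P=P_u$ of \S\ref{3}, for which specialization is always injective by Lemma \ref{thin}, and apply \eqref{ef} to $\cB_P/L$.

\textit{The conductor.} Every prime of bad reduction for $\cB_P$ divides $h(P)$. The conductor exponent at a prime of residue characteristic $p$ is at most $2g$ if $p>2g+1$, and it is bounded in terms of $g$ and $[L:\Q]=D$ for all $p$ \cite{BK}. Lemma \ref{size} gives
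\begin{align}\label{cond}
\log\mathcal Q(\cB_P)\le2g\log\Delta_u+O(1)\le2g\kappa_d\log Y+O(1).
\end{align}

\textit{The sum over primes.} For a closed point $z\in\U$ put
$$\phi(z)=-2\sum_{j\ge1}b(z,j)\frac{\log q_z}{q_z^j}\,w_Y(q_z^j).$$
This vanishes for $q_z>Y$ and is $O(q_z^{-1/2}\log q_z)$. If $p\nmid\Delta_u$, then $\O_u$ is maximal at $p$ and $h(P)$ is a unit above $p$. The primes $\fP\mid p$ of $L$ then correspond to the points $z\in\overline P$ of characteristic $p$, with $\N\fP=q_z$ and $b(\fP,j)=b(z,j)$.

The primes $p\mid\Delta_u$ contribute
$$\ll\sum_{p\mid\Delta_u}\frac{\log p}{\sqrt p}\le\sum_{p\le\log Y}\frac{\log p}{\sqrt p}+\frac{\log\Delta_u}{\sqrt{\log Y}}\ll\sqrt{\log Y}$$
both to the prime sum in \eqref{ef} and to $\sum_{z\in\overline P}\phi(z)$. Taking expectations in \eqref{ef}, and using \eqref{cond} and Theorem \ref{equi}, we obtain
\begin{align}\label{avg}
\E\,\ran(\cB_P/L)\log Y\le2g\kappa_d\log Y+\sum_{z\in\U}q_z^{-d}\phi(z)+O(\sqrt{\log Y}).
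\end{align}

\textit{The main term.} Expand $\phi$, and sort the pairs $(z,j)$ by the prime $\p$ of $K$ below $z$ and by the integer $k$ such that $q_z^j=q^k$, where $q=\N\p$. The pairs with $k=1$ contribute exactly $\cN(Y)\log Y$. Those with $k\ge3$ contribute $\ll\sum_\p\sum_{k\ge3}k^2q^{-k/2}\log q\ll1$.

For $k=2$, each point of $\U_\p$ of degree one or two occurs once, with $|b(z,j)|\le2gq$. The Lang--Weil estimate gives
$$\sum_{z\in\U_\p,\ q_z\le q^2}q_z^{-d}\log q_z\le\Big(\frac{|\U_\p(\F_q)|}{q^d}+\frac{|\U_\p(\F_{q^2})|}{q^{2d}}\Big)\log q\le\big(2+O(q^{-1/2})\big)\log q.$$
By \eqref{mertens}, these pairs contribute at most
$$8g\sum_\p\frac{\log q}q\,w_Y(q^2)+O(1)=2g\log Y+O(1).$$

Dividing \eqref{avg} by $\log Y$, we find
$$\E\,\ran(\cB_P/L)\le\cN(Y)+(2\kappa_d+2)g+o(1).$$
For every $\varepsilon>0$ we can thus choose $Y$, and then $u$, so that $\ran(\cB_P/L)\le r+(2\kappa_d+2)g+\varepsilon$. The analytic rank is an integer, so a sufficiently small $\varepsilon$ gives the theorem.
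\end{proof}

\section{Applications}\label{6}

\subsection{Elliptic surfaces}

\begin{proof}[Proof of Theorem \ref{ell}]
Let $U\subset C$ be the locus of smooth fibers, and take $\cA=\cB=\mathcal E|_U$. Rosen and Silverman \cite[Theorem 1.3]{RS} proved that Tate's conjecture on poles for $\mathcal E$ implies
$$\lim_{\sigma\to0^+}\sigma\sum_\p-\overline a_\p\,q^{-1-\sigma}\log q=r.$$
(Their averages include the singular fibers, which changes $\overline a_\p$ by $O(1/q)$.) Since $\mathcal E$ is not isotrivial, the sheaf of first cohomology groups of the fibers has no geometric coinvariants. The trace formula and Deligne's bound \cite{deligne} then give $\overline a_\p=O(1)$. By Lemma \ref{taub}, $\cN(Y)\to r$.

Now apply Theorem \ref{jump}, noting that $2\kappa_1+2=90$. Injectivity of specialization gives the lower bound, and (BSD) gives the upper bound.
\end{proof}

\begin{reml}
The points obtained have large degree. The argument gives no information on the fibers over $C(K)$.
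\end{reml}

\subsection{Constant families}

Over the function field of $A$, an abelian variety $B$ gains rank exactly $\rho(A,B)$. The next proposition reproduces this over a number field, up to an error that does not depend on $A$.

\begin{prop}\label{const}
Let $A,B,C_1,\dots,C_s$ be abelian varieties over $K$. Assume \textup{(GRH)} and \textup{(BSD)} for $B$ over all finite extensions of $K$, and \textup{(T)} for $(A,B)$. Put $c(B)=\ran(B/K)+3714\dim B$. Then there is a finite extension $L/K$ such that
$$\rk B(L)\le\rho(A,B)+c(B),\qquad\rk C_i(L)\ge\rho(A,C_i)\quad(1\le i\le s).$$
\end{prop}
\begin{proof}
By Bertini's theorem, successive smooth hyperplane sections of $A\times\mathbb P^2$ lead to a smooth projective geometrically connected surface $S/K$. By the weak Lefschetz theorem, the projection $S\to A$ induces an isomorphism on $\ell$-adic $H^1$. A homomorphism $A\to C_i$ whose composite with this projection vanishes is zero on $H^1$, and hence is zero. So $\Hom(A,C_i)$ injects into $C_i(K(S))$.

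We apply Theorem \ref{jump} to $U=S$ and to the constant abelian schemes $\cB=B\times S$ and $\cA=(\prod_iC_i)\times S$. Injectivity of specialization gives the lower bounds. Put $g=\dim B$. Since $2\kappa_2+3<3714$, the upper bound will follow from (BSD) once we show that
\begin{align}\label{nag}
\limsup_{Y\to\infty}\cN(Y)\le\rho(A,B)+\ran(B/K)+g.
\end{align}

Write $a_\p(A)$ and $a_\p(B)$ for the traces of Frobenius. By Poincar\'e duality, the trace on $H^3(S)$ is $q\,a_\p(A)$ for almost all $\p$. The Weil conjectures give $|S(\F_\p)|=q^2-q\,a_\p(A)+O(q)$, and therefore
$$\overline a_\p=a_\p(B)-\frac{a_\p(A)a_\p(B)}q+O(q^{-1/2}).$$
The error term contributes $o(1)$ to $\cN(Y)$.

The numbers $c_\p=a_\p(A)a_\p(B)/q$ are bounded, and for $\sigma>0$ we have
$$-\frac{L'}{L}(A\otimes B,2+\sigma)=\sum_\p c_\p q^{-1-\sigma}\log q+O(1).$$
By (T) and Lemma \ref{taub}, the second term of $\overline a_\p$ contributes $\rho(A,B)+o(1)$ to $\cN(Y)$.

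For the first term, apply \eqref{ef} to $B/K$. Since $\sum_{\gamma\ne0}\gamma^{-2}<\infty$, the left side is $\ran(B/K)\log Y+O(1)$. The terms with $j\ge3$ are $O(1)$ in total. By \eqref{mertens}, those with $j=2$ are at most $g\log Y+O(1)$ in absolute value. Hence
$$-2\sum_\p a_\p(B)\frac{\log q}q\,w_Y(q)\le(\ran(B/K)+g)\log Y+O(1),$$
which proves \eqref{nag}.
\end{proof}

\subsection{Rank companions}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $|\rk A(L)-\rk B(L)|\le c_0$ for all $L$. Hypothesis (T) for $(A,B)$ implies (T) for $(A^m,B)$ for every $m\ge1$. Proposition \ref{const}, applied to $A^m$ and $B$ with $C_1=A$, gives a field $L$ such that
$$m\rho(A,A)\le\rk A(L)\le\rk B(L)+c_0\le m\rho(A,B)+c(B)+c_0.$$
The constants do not depend on $m$, so $\rho(A,A)\le\rho(A,B)$. By symmetry, $\rho(B,B)\le\rho(A,B)$.

Write $A\sim\prod X_i^{\alpha_i}$ and $B\sim\prod X_i^{\beta_i}$, with the $X_i$ simple and pairwise non-isogenous. Then
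$$\sum_i(\alpha_i-\beta_i)^2\rk\mathrm{End}(X_i)=\rho(A,A)+\rho(B,B)-2\rho(A,B)\le0.$$
Hence $\alpha_i=\beta_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Apply Proposition \ref{const} to $A=\prod C_i^{m_i}$ and $B=\prod C_i$; the hypotheses pass to products. We obtain a field $L$ with $\rk C_i(L)\ge m_ie_i$ for each $i$ and
$$\sum_i\rk C_i(L)\le\sum_im_ie_i+c(B).$$
So $c=c(B)$ has the required property.
\end{proof}

\begin{reml}
For elliptic curves over $\Q$, hypothesis (T) is a theorem, by modularity, the Rankin--Selberg method and Faltings' isogeny theorem. Consider a non-isogenous pair of rational curves from \cite{MR} or \cite{nac} whose $n$-Selmer groups agree over every number field. Under (GRH) and (BSD), Theorem \ref{indep} shows that the rank of either curve tends to infinity along a sequence of number fields over which the rank of the other stays bounded. The equality of Selmer groups is then accounted for by growth in the Tate--Shafarevich group of the second curve.
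\end{reml}

\end{document}
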